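# A short proof of the large deviation principle for probability graphons, on any Polish space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dionigi and Zucal proved a large deviation principle in the cut metric for complete graphs with i.i.d. edge weights in a compact Polish space. We give a short direct proof. Both bounds follow from the chain rule for relative entropy and one fourth-moment estimate, and the compactness they require is proved from scratch. The proof works for every Polish weight space, an extension that Dionigi and Zucal left open.

## 1. The theorem

Let $Z$ be a Polish metric space and $\nu\in\mathcal P(Z)$ a probability measure. A *probability graphon*, or *kernel* for short, is a measurable map $W:[0,1]^2\to\mathcal P(Z)$ with $W(x,y)=W(y,x)$. For Borel sets $B\subseteq Z$ and $R\subseteq[0,1]^2$, write

$$W[B](x,y)=W(x,y)(B),\qquad W(R)=\int_R W(x,y)\,dx\,dy .$$

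Thus $W[B]$ is a $[0,1]$-valued function and $W(R)$ is a measure on $Z$.

The Lévy–Prokhorov distance $d_{LP}(\alpha,\beta)$ between finite measures is the infimum of all $\varepsilon>0$ such that $\alpha(A)\le\beta(A^\varepsilon)+\varepsilon$ and $\beta(A)\le\alpha(A^\varepsilon)+\varepsilon$ for every Borel set $A$. Here $A^\varepsilon$ is the open $\varepsilon$-neighbourhood of $A$. The cut distances are

$$d_\square(U,W)=\sup_{S,T\subseteq[0,1]}d_{LP}\big(U(S\times T),W(S\times T)\big),\qquad \delta_\square(U,W)=\inf_\varphi d_\square(U,W^\varphi),$$

where $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$ and $\varphi$ ranges over the measure-preserving bijections of $[0,1]$. For a real function $w$, put $\|w\|_\square=\sup_{S,T}|\int_{S\times T}w|$. Note that $\|w\|_\square\le\|w\|_1$.

The relative entropy is $H(\alpha|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha$ if $\alpha\ll\beta$, and $+\infty$ otherwise. The rate function is

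$$I(W)=\int_{[0,1]^2}H\big(W(x,y)\,|\,\nu\big)\,dx\,dy .$$

The space $\widetilde{\mathcal W}$ of unlabeled kernels is obtained by identifying $U$ and $W$ whenever $U^\varphi=W^\psi$ a.e. for some measure-preserving maps $\varphi,\psi$. The function $I$ is well defined on $\widetilde{\mathcal W}$ by a change of variables, and $\delta_\square$ is a metric on it [1]. The quotient is needed only for the statement. In the proofs we work with kernels and identify subsets of $\widetilde{\mathcal W}$ with their preimages.

Let $E_n$ be the edge set of the complete graph on $\{1,\dots,n\}$. Let $(X_e)_{e\in E_n}$ be the coordinates of $Z^{E_n}$, and put $P_n=\nu^{\otimes E_n}$. Split $[0,1]$ into consecutive intervals $J_1,\dots,J_n$ of length $1/n$. The kernel $G_n$ of the weighted graph equals $\delta_{X_{ij}}$ on $J_i\times J_j$ for $i\ne j$. On the diagonal squares it equals an arbitrary fixed probability measure.

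**Theorem.** *Let $Z$ be any Polish space and let $\nu\in\mathcal P(Z)$. The sets $\{I\le c\}$, $c<\infty$, are compact in $(\widetilde{\mathcal W},\delta_\square)$. For every open set $O$ and every closed set $F$ in this space,*

$$\liminf_{n\to\infty}\frac2{n^2}\log P_n(G_n\in O)\ge-\inf_O I,\qquad \limsup_{n\to\infty}\frac2{n^2}\log P_n(G_n\in F)\le-\inf_F I .$$

The graphs are undirected, as the speed $n^2/2$ requires. One may also admit non-symmetric kernels and give them rate $+\infty$. This changes nothing, since the symmetric kernels form a closed set containing every $G_n$.

## 2. Previous work and what is new

For $Z=\{0,1\}$ the theorem is due to Chatterjee and Varadhan [4]. Dupuis and Medvedev [10] gave a short proof for binary weights, which also covers inhomogeneous edge probabilities. They use the Laplace principle and its variational representation, and they quote the compactness of graphon space [13].

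For compact $Z$ the theorem is the main result of Dionigi and Zucal [7, Theorem 1.3]. It is applied to coloured exponential random graphs in [2]. I know of no other proof in that generality. Their argument has two stages.

1. For finite $Z$, they prove a dual formula for $I$ and an upper bound in the weak topology. They transfer this bound to the cut metric using the coloured Szemerédi lemma and the compactness theorem of [1]. The lower bound uses a sampling lemma from [1].
2. They pass to compact $Z$ by the Dawson–Gärtner theorem. This requires identifying a projective limit of graphon spaces, using the characterization of cut convergence by overlay functionals.

**This paper contributes two things.**

- **A one-stage proof.** It uses none of the tools just listed, no general large deviation theorem and no exponential moment estimate. It consists of three short lemmas, proved in full from the textbook facts of Section 3.
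- **The removal of compactness.** No assumption on $Z$ or $\nu$ replaces it. This confirms the expectation in [7, Remark 1.6].

The idea is as follows. Under any law $Q$ on the weights, reveal the edges one at a time and record the conditional law of each edge just before it is revealed. These predictions form a kernel $M_n$. The mean of $I(M_n)$ is exactly $\frac2{n^2}H(Q|P_n)$, and a count of 4-cycles shows that $M_n$ is close to $G_n$. Taking $Q$ to be a product law gives the lower bound. Taking $Q$ to be $P_n$ conditioned on the rare event gives the upper bound.

The ingredients have precedents. Sequential conditional laws come from the method of Dupuis and Ellis [9], and were used for binary graphs in [10]. Computing the entropy of the conditioned law is a device of Csiszár [6]. Controlling cuts by 4-cycles is standard in quasirandomness [5]. Lemma 3 combines the energy increment of Frieze and Kannan [11] with the rearrangement of Lovász and Szegedy [13]. It then takes a weak limit, as Doležal and Hladký [8] do for real graphons.

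## 3. Textbook facts

We use three properties of relative entropy on Polish spaces [9, §1.4 and Appendix C].

**(H1)** The function $H(\cdot|\nu)$ is nonnegative and lower semicontinuous. It satisfies Jensen's inequality: the entropy of a mixture is at most the average of the entropies.

**(H2)** For every event $A$,
$$\alpha(A)\log\frac1{\beta(A)}\le H(\alpha|\beta)+\log2 .$$
This holds because restricting to the partition $\{A,A^c\}$ does not increase relative entropy.

**(H3)** *Chain rule.* Let $(Y_1,\dots,Y_N)$ have law $Q$, and let $\mu_k$ be the conditional law of $Y_k$ given $Y_1,\dots,Y_{k-1}$. Then
$$H(Q\,|\,\beta_1\otimes\dots\otimes\beta_N)=\sum_k\mathbb E_Q\, H(\mu_k|\beta_k).$$

In particular, writing $\pi$ for the measure $dx\,dy\,\nu(dz)$ on $[0,1]^2\times Z$,

$$I(W)=H\big(dx\,dy\,W(x,y)(dz)\,\big|\,\pi\big).\tag{1}$$

We also use two facts of measure theory.

- *Dunford–Pettis* [3, §4.7]. On a probability space, every closed, convex, uniformly integrable subset of $L^1$ is weakly sequentially compact.
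- Any two Borel subsets of $[0,1]$ of the same positive measure are related by a measure-preserving Borel bijection [12, Theorem 17.41].

All random kernels below are constant on the squares $J_i\times J_j$. Such a kernel depends $d_\square$-continuously on its finitely many values, so there are no measurability difficulties.

## 4. Three lemmas

The first lemma reduces $d_\square$ to the real cut norm.

**Lemma 1.** *There is a countable family $\mathcal B$ of Borel subsets of $Z$ with the following property. Let $U_n,W_n$ be kernels, possibly random, with $\sup_n\mathbb E\, I(W_n)<\infty$. If $\mathbb E\|U_n[B]-W_n[B]\|_\square\to0$ for every $B\in\mathcal B$, then $\mathbb E\,d_\square(U_n,W_n)\to0$.*

*Proof.* Fix $\varepsilon>0$. By separability, $Z$ has a countable Borel partition into sets of diameter less than $\varepsilon$. Keep finitely many of them, $B_1,\dots,B_m$, so that the remainder $B_0$ satisfies $\nu(B_0)\le e^{-1/\varepsilon}$.

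For finite measures $\alpha,\beta$, put $\Delta=\sum_{k=0}^m|\alpha(B_k)-\beta(B_k)|$. Given a Borel set $A$, let $A'$ be the union of those of $B_1,\dots,B_m$ that meet $A$. Then $A\subseteq A'\cup B_0$ and $A'\subseteq A^\varepsilon$, so

$$\begin{aligned}\alpha(A)&\le\alpha(A'\cup B_0)\le\beta(A^\varepsilon)+\beta(B_0)+\Delta,\\ \beta(A)&\le\beta(A')+\beta(B_0)\le\alpha(A^\varepsilon)+\beta(B_0)+\Delta .\end{aligned}$$

Hence $d_{LP}(\alpha,\beta)\le\varepsilon+\beta(B_0)+\Delta$.

Take $\alpha=U(S\times T)$ and $\beta=W(S\times T)$. By (1) and (H2), applied to the event $[0,1]^2\times B_0$, we have $\beta(B_0)\le\varepsilon(I(W)+\log2)$. Therefore

$$d_\square(U,W)\le\varepsilon\big(2+I(W)\big)+\sum_{k=0}^m\|U[B_k]-W[B_k]\|_\square .$$

Let $\mathcal B$ consist of the sets $B_k$ obtained for $\varepsilon=1,\frac12,\frac13,\dots$. Apply the last inequality to $U_n,W_n$ and take expectations. Then let $n\to\infty$, followed by $\varepsilon\to0$. ∎

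The second lemma is the only probabilistic estimate in the paper. Fix an order on $E_n$. Given a law $Q_n$ on $Z^{E_n}$, let $\mu_e$ be the conditional law under $Q_n$ of $X_e$ given the earlier weights. The *predicted kernel* $M_n$ equals $\mu_{ij}$ on $J_i\times J_j$ for $i\neq j$, and equals $\nu$ on the diagonal squares. Each edge occupies area $2/n^2$, so the chain rule gives

$$\mathbb E_{Q_n}I(M_n)=\frac2{n^2}H(Q_n|P_n).\tag{2}$$

**Lemma 2.** *If $H(Q_n|P_n)=O(n^2)$ along a sequence of integers $n\to\infty$, then $\mathbb E_{Q_n}d_\square(G_n,M_n)\to0$ along that sequence.*

*Proof.* Fix a Borel set $B$. Let $D$ be the symmetric $n\times n$ matrix of values of $G_n[B]-M_n[B]$. Its entries lie in $[-1,1]$. For an edge $e$, the entry $D_e=\mathbf 1_B(X_e)-\mu_e(B)$ depends only on the weights up to and including $e$. It has conditional mean zero given the weights before $e$.

If $i,j,k,l$ are distinct, then so are the edges $ij,jk,kl,li$. Conditioning on all weights before the last of these four edges gives
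$$\mathbb E_{Q_n}[D_{ij}D_{jk}D_{kl}D_{li}]=0 .$$
At most $6n^3$ quadruples have a repeated index, so $\mathbb E_{Q_n}\operatorname{tr}D^4\le6n^3$.

The integral of $G_n[B]-M_n[B]$ over $S\times T$ equals $n^{-2}s^{\mathsf T}Dt$, where $s_i=n|S\cap J_i|$ and $t_i=n|T\cap J_i|$ lie in $[0,1]$. Its absolute value is at most $\|D\|_{\rm op}/n\le(\operatorname{tr}D^4)^{1/4}/n$. Thus

$$\mathbb E_{Q_n}\|G_n[B]-M_n[B]\|_\square^4\le\frac6n .$$

By (2), $\mathbb E_{Q_n}I(M_n)$ is bounded, so Lemma 1 applies. ∎

The third lemma gives compactness and lower semicontinuity together.

**Lemma 3.** *Every sequence of kernels with $I(W_n)\le c<\infty$ has a subsequence converging in $\delta_\square$ to a kernel $W$ with $I(W)\le c$.*

*Proof.* **Step 1: after relabeling the $W_n$, the sequence $(W_n[B])_n$ is totally bounded in cut norm for every $B\in\mathcal B$.**

For measurable $w:[0,1]^2\to[0,1]$ and a finite Borel partition $\mathcal S$ of $[0,1]$, let $w_{\mathcal S}$ be obtained by averaging $w$ over products of cells. Suppose $|\int_{S\times T}(w-w_{\mathcal S})|>1/r$ for some $S,T$. Split every cell by $S$ and $T$ to get a partition $\mathcal S'$. Then $w_{\mathcal S'}$ and $w$ have the same integral over $S\times T$, so

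$$\|w_{\mathcal S'}\|_2^2-\|w_{\mathcal S}\|_2^2=\|w_{\mathcal S'}-w_{\mathcal S}\|_2^2>1/r^2 .$$

These squared norms lie in $[0,1]$, so the splitting can be repeated at most $r^2$ times. Hence every $\mathcal S$ has a refinement $\mathcal T$ with $|\mathcal T|\le4^{r^2}|\mathcal S|$ and $\|w-w_{\mathcal T}\|_\square\le1/r$.

List $\mathcal B$ as $C_1,C_2,\dots$, with each set appearing infinitely often. Fix $n$. Starting from the trivial partition, apply the preceding paragraph to $w=W_n[C_r]$ for $r=1,\dots,n$ in turn. This gives successively finer partitions $\mathcal S_1,\dots,\mathcal S_n$ with $|\mathcal S_r|\le4^{r^3}$.

Order the cells of $\mathcal S_n$ so that, for every $r$, those inside each cell of $\mathcal S_r$ are consecutive. Relabel $W_n$ by a measure-preserving bijection that turns these cells, up to null sets, into consecutive intervals. This changes neither $I(W_n)$ nor the class of $W_n$ in $\widetilde{\mathcal W}$.

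Let $K_r$ be the set of $[0,1]$-valued step functions on $[0,1]^2$ defined by a partition of $[0,1]$ into at most $4^{r^3}$ intervals. After the relabeling, $W_n[C_r]$ is within $1/r$ of $K_r$ in cut norm for all $n\ge r$. The set $K_r$ is compact in $L^1$, because it is parametrized continuously by finitely many endpoints and values in $[0,1]$. It is therefore compact in cut norm. Each $B\in\mathcal B$ equals $C_r$ for arbitrarily large $r$, so $(W_n[B])_n$ is totally bounded.

**Step 2: take a weak limit.**

By (1), the kernels with $I\le c$ are exactly those of the form $f(x,y,z)\,\nu(dz)$, where $f\ge0$ is symmetric in $x,y$ and

$$\int f(x,y,z)\,\nu(dz)=1\ \text{ for a.e. }(x,y),\qquad\int f\log f\,d\pi\le c .$$

These densities form a convex subset of $L^1(\pi)$. Since $f\log f\ge-1$, this set is closed by Fatou's lemma. It is uniformly integrable because $\int_{\{f>t\}}f\,d\pi\le(c+1)/\log t$ for $t>1$.

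By Dunford–Pettis, there are a subsequence of the relabeled $W_n$ and a kernel $W$ with $I(W)\le c$ such that

$$\int_{S\times T}W_n[B]\longrightarrow\int_{S\times T}W[B]\qquad\text{for all }S,T,B.\tag{3}$$

**Step 3: the weak limit is a cut limit.**

Fix $B\in\mathcal B$ and regard both sides of (3) as functions of the pair $(S,T)$. The cut norm is the supremum norm of such functions. A pointwise convergent sequence that is totally bounded in the supremum norm converges uniformly. So Step 1 and (3) give $\|W_n[B]-W[B]\|_\square\to0$ along the subsequence. Lemma 1 now gives $d_\square(W_n,W)\to0$. ∎

## 5. Proof of the theorem

The level sets of $I$ are compact by Lemma 3.

**Upper bound.** Let $F$ be closed. Suppose that, for some finite $a\geq 0$, we have $P_n(G_n\in F)\ge e^{-an^2/2}$ for infinitely many $n$. It suffices to show that $\inf_FI\le a$.

Suppose instead that $a<c<\inf_FI$. The compact set $\{I\le c\}$ is disjoint from the closed set $F$, so the two are at some distance $\eta>0$. For the infinitely many $n$ above, let $Q_n=P_n(\,\cdot\mid G_n\in F)$. Then

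$$H(Q_n|P_n)=-\log P_n(G_n\in F)\le an^2/2 .$$

Under $Q_n$ we have $G_n\in F$ almost surely. Hence $I(M_n)>c$ whenever $d_\square(G_n,M_n)<\eta$. By (2) and Lemma 2,

$$a\ \ge\ \mathbb E_{Q_n}I(M_n)\ \ge\ c\;Q_n\big(d_\square(G_n,M_n)<\eta\big)\ \longrightarrow\ c .$$

This contradicts $a<c$.

**Lower bound.** Let $O$ be open, and let $W\in O$ have $I(W)<\infty$. Let $Q_n$ make the weights independent, with $X_{ij}$ having law $n^2W(J_i\times J_j)$. The predicted kernel $M_n$ is then deterministic: on each off-diagonal square it is the average of $W$. By (2) and Jensen's inequality,

$$\frac2{n^2}H(Q_n|P_n)=I(M_n)\le I(W).$$

The grid averages of an integrable function converge to it in $L^1$. Indeed, this is clear for continuous functions, and averaging is an $L^1$ contraction. The diagonal squares have total area $1/n$, so $M_n[B]\to W[B]$ in $L^1$ for every $B$.

Lemma 1 gives $d_\square(M_n,W)\to0$, and Lemma 2 gives $\mathbb E_{Q_n}d_\square(G_n,M_n)\to0$. Since $O$ is open, $Q_n(G_n\in O)\to1$. By (H2),

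$$\frac2{n^2}\log P_n(G_n\in O)\ \ge\ -\frac{I(W)+2n^{-2}\log2}{Q_n(G_n\in O)}\ \longrightarrow\ -I(W).$$

Taking the supremum over $W\in O$ completes the proof. ∎
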